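# A direct energy proof of Zhukovsky's conjecture and of the stability criterion for a liquid-filled rigid body

Claude

*Autonomous unpublished manuscript*

**Abstract.** A free rigid body with a cavity full of viscous liquid tends exponentially fast to a permanent rotation, and a permanent rotation is stable exactly when its axis has the largest moment of inertia. We give a short proof of these theorems of Galdi, working directly with weak solutions. Exponential convergence follows from the energy inequality, three fixed test functions and an inequality for a 3×3 matrix. A separate smoothing lemma, also proved here, upgrades the convergence to $H^2$.

## 1. Introduction

### The problem

Let $\mathcal C\subset\mathbb R^3$ be a bounded domain of class $C^2$. Write $(\cdot,\cdot)$ and $\|\cdot\|_2$ for the inner product and norm of $L^2(\mathcal C)$, and put $b(v)=\int_{\mathcal C}x\times v\,dx$. The relative velocity $v$ of the liquid and the angular velocity $\omega$ of the body satisfy

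$$
\begin{gathered}
v_t+v\cdot\nabla v+\dot\omega\times x+2\omega\times v=\nu\Delta v-\nabla p,\qquad \operatorname{div}v=0,\qquad v|_{\partial\mathcal C}=0,\\
\dot M=M\times\omega,\qquad M=I\omega+b(v).
\end{gathered}\tag{1}
$$

Here $\nu>0$, and $I$ is the inertia tensor of the whole system. Thus
$$\xi\cdot I\xi=\|\xi\times x\|_2^2+\xi\cdot I_0\xi,$$
where $I_0$, the inertia tensor of the solid, is positive definite. Let $\lambda_1\le\lambda_2\le\lambda_3$ be the eigenvalues of $I$, with orthonormal eigenvectors $e_i$. The *permanent rotations* are the steady solutions $(0,\omega_*)$ with $\omega_*\times I\omega_*=0$. The kinetic energy is
$$\mathcal E=\tfrac12\|v+\omega\times x\|_2^2+\tfrac12\,\omega\cdot I_0\omega .$$

Let $H$ and $V$ be the closures in $L^2$ and $H^1$ of the smooth, compactly supported, solenoidal fields. Put $\|u\|_V^2=\nu\|\nabla u\|_2^2$, and let $A=-\nu P\Delta$ be the Stokes operator in $H$.

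A *weak solution* is a pair
$$v\in C_w([0,\infty);H)\cap L^2(0,\infty;V),\qquad \omega\in C([0,\infty);\mathbb R^3),$$
that satisfies (1) in distributions and, for $s=0$ and almost every $s>0$,

$$\mathcal E(t)+\int_s^t\|v\|_V^2\le\mathcal E(s)\qquad\text{for all }t\ge s.\tag{2}$$

We call such times $s$ *good*. A solution is *strong* on an interval if $v\in C^1(H)\cap C(V\cap H^2)$ and $\omega\in C^1$ there.

**Theorem.**

**(a) Convergence.** *Every weak solution is strong on some interval $(t_0,\infty)$. There are a permanent rotation $(0,\bar\omega)$ with $|I\bar\omega|=|M(0)|$ and constants $K,\kappa>0$ such that*

$$\|v(t)\|_{H^2}+\|v_t(t)\|_2+|\dot\omega(t)|+|\omega(t)-\bar\omega|\le Ke^{-\kappa t}\qquad(t>t_0).\tag{3}$$

**(b) Stability.** *Let $I\omega_*=\lambda_3\omega_*$, $\omega_*\neq0$, and let $\beta=0$ or $\beta\in[\frac34,1)$. There are $\varepsilon_0,K,\kappa>0$ such that every weak solution with*
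$$\varepsilon:=\|A^\beta v(0)\|_2+|\omega(0)-\omega_*|\le\varepsilon_0$$
*satisfies $I\bar\omega=\lambda_3\bar\omega$, $|\bar\omega-\omega_*|\le K\varepsilon$, and*

$$\|A^\beta v(t)\|_2+|\omega(t)-\bar\omega|\le K\varepsilon e^{-\kappa t}\qquad(t\ge0).\tag{4}$$

*If $\beta\ge\frac34$, the solution is strong on $(0,\infty)$ and $v\in C([0,\infty);\operatorname{dom}A^\beta)$.*

**(c) Instability.** *Let $I\omega_*=\lambda\omega_*$, $\omega_*\ne0$, with $\lambda<\lambda_3$. For every $\eta\ne0$, every weak solution with data $(0,\omega_*+\eta e_3)$ has $\bar\omega\perp\omega_*$. Moreover, there is $\rho>0$ such that, for all small $\eta\neq0$, these solutions reach $\|v\|_2+|\omega-\omega_*|>\rho$ while they are still strong.*

### Previous results

Zhukovsky conjectured the convergence in 1885. Weak solutions were constructed by Silvestre and Takahashi [13] and by Mazzone [9]. Disser, Galdi, Mazzone and Zunino [1] proved that they eventually become regular and, except when $\lambda_1<\lambda_2=\lambda_3$, that they converge, without a rate. They also obtained results on Lyapunov stability and on which axis is attained.

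Galdi [3, Theorems 3.1 and 4.1] settled the remaining case, and obtained exponential rates and the full stability criterion. His proof builds on [1]. It adds an analysis of the spectrum of the linearized operator, a linearization principle and higher-order estimates.

Mazzone, Prüss and Simonett [10] gave a second proof, in an $L^q$ setting for $C^3$ cavities. They show that every nonzero equilibrium is normally stable or normally hyperbolic, which also gives the rate when the limit is an unstable rotation. They use maximal regularity, the generalized principle of linearized stability [12], and the eventual regularity from [1]. These are the two proofs known to me.

### What is new

The contribution is the proof. It uses no linearization about an equilibrium, invariance principle, local existence theory for strong solutions, or weak–strong uniqueness. It treats all multiplicities of the $\lambda_i$, and stable and unstable limits, at once. The earlier proofs establish regularity first and the rate last. Here the rate comes first, and regularity is then a small-data statement.

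Part (a) contains [3, Theorem 4.1]. Parts (b) and (c) contain [3, Theorem 3.1], since the strong solutions considered there satisfy the energy equality and so are weak solutions. The attainability criterion is recovered at the end of §5. We do not treat the $L^q$ theory of [10].

The argument also gives slightly more than [3]:

- Estimate (3), proved in [3, Theorem 5.1] under conditions on the data, holds for all weak solutions.
- Part (b) allows perturbations that are small only in $L^2$.
- Exponential convergence in the energy norm (§§2–3) holds in any bounded cavity, with no boundary regularity.

### Background used

Besides standard Sobolev and interpolation theory, we use three facts. None of them is needed in §§2–3.

**(F1)** $\operatorname{dom}A=V\cap H^2$, and $\|Au\|_2$ is equivalent to $\|u\|_{H^2}$ on this space [14, Ch. III, §2].

**(F2)** Let $S$ be a positive self-adjoint operator in $H$, and let $F\in L^1(s,T;H)$ be locally Hölder continuous on $(s,T]$. Then every mild solution of $v'+Sv=F$ belongs to $C^1((s,T);H)\cap C((s,T);\operatorname{dom}S)$ [11, §4.3].

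**(F3)** A weak solution exists for all data in $H\times\mathbb R^3$ [1, 9, 13]. This serves only to ensure that the theorem, in particular (c), is not vacuous.

## 2. The equations in the variables $(v,M)$

Since $M$ and $\omega$ are continuous, (1) shows that $M\in C^1$ and that $m=|M|$ is constant. Fix $R$ such that
$$\mathcal E(0)\le R,\qquad\text{and}\qquad m=0\ \text{ or }\ m\ge1/R.$$
In §§2–4, positive constants $K,K_j,\kappa$ depend only on $R,\mathcal C,I,\nu$, and on $\beta$ where it occurs. The value of $K$ may change from line to line.

Put $J=I^{-1}$. We equip $H$ with the inner product given by the usual reduced energy (see [1, 7]):
$$\langle u,w\rangle=(u,w)-b(u)\cdot Jb(w),\qquad\|u\|^2=\langle u,u\rangle .$$
With $\xi=-Jb(u)$ we have $\|u\|^2=\|u+\xi\times x\|_2^2+\xi\cdot I_0\xi$. This controls first $|\xi|$ and then $\|u\|_2$, so $\|\cdot\|$ is equivalent to $\|\cdot\|_2$. Also,

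$$\omega=J(M-b(v)),\qquad 2\mathcal E=\|v\|^2+M\cdot JM.\tag{5}$$

Hence $\|v\|+|M|+|\omega|\le K$ at all times. Define
$$g=M\times JM,\qquad D=\big(\|v\|^2+|g|^2\big)^{1/2}.$$
The quantity $D$ is bounded, and vanishes exactly at permanent rotations. By (1) and (5),

$$\dot M=g-M\times Jb(v),\qquad|\dot M|+|\dot g|\le KD.\tag{6}$$

The form $B(u,w,\phi)=(u\cdot\nabla w,\phi)$ on $V^3$ is antisymmetric in $w,\phi$, and

$$|B(u,w,\phi)|\le K\|u\|_V\|w\|_V\|\phi\|_V.\tag{7}$$

Note that $(v+\omega\times x,\phi)=\langle v,\phi\rangle+JM\cdot b(\phi)$. The fluid equation therefore says that, for each $\phi\in V$, the function $\langle v,\phi\rangle$ is locally absolutely continuous and

$$\frac d{dt}\langle v,\phi\rangle+\nu(\nabla v,\nabla\phi)+B(v,v,\phi)=\langle f,\phi\rangle:=-2(\omega\times v,\phi)-J\dot M\cdot b(\phi).\tag{8}$$

Both $f\in H$ and $\dot M$ are continuous quadratic functions of $(v,M)\in H\times\mathbb R^3$, and $\|f\|\le KD$.

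Because $\dot M\cdot\omega=0$,
$$\tfrac12\tfrac d{dt}(M\cdot JM)=\dot M\cdot Jb(v)=-\langle f,v\rangle .$$
So (2) becomes

$$\|v(t)\|^2+2\int_s^t\|v\|_V^2\le\|v(s)\|^2+2\int_s^t\langle f,v\rangle\qquad(s\text{ good},\ t\ge s).\tag{9}$$

Together with (6), this gives $D(t)^2\le D(s)^2+K\int_s^tD^2$. By Gronwall's lemma,

$$D(t)\le KD(s)\qquad(s\text{ good},\ s\le t\le s+3).\tag{10}$$

Squaring and averaging over $s$, we obtain

$$D(t)^2\le K\int_{t-1}^tD^2\qquad(t\ge1).\tag{11}$$

## 3. Exponential convergence in the energy norm

The energy is nonincreasing on the set of good times. Let $\mathcal E_\infty$ be its limit along that set.

Zhukovsky's heuristic was that, once $v=0$, the curl of the fluid equation forces $\dot\omega=0$. The first lemma makes this quantitative by averaging that curl against a fixed bump function.

**Lemma 1.** *We have $D(t)\to0$ as $t\to\infty$, and for every good $s$,*
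$$\int_s^\infty D^2\le K\big(D(s)^2+\mathcal E(s)-\mathcal E_\infty\big).$$

*Proof.* Fix $\chi\in C_c^\infty(\mathcal C)$ with $\int\chi=1$. For $i=1,2,3$ put
$$\phi_i=-\tfrac12\lambda_i\operatorname{curl}(\chi e_i),\qquad r=\sum_i\langle v,\phi_i\rangle\, e_i .$$
Since $\operatorname{curl}(\xi\times x)=2\xi$, integration by parts gives
$$\xi\cdot b(\phi_i)=(\xi\times x,\phi_i)=-\lambda_i\,\xi\cdot e_i\qquad(\xi\in\mathbb R^3).$$
Thus, for $\phi=\phi_i$, the last term of (8) is $-J\dot M\cdot b(\phi_i)=\dot M\cdot e_i$. The terms
$$(\nabla v,\nabla\phi_i)=-(v,\Delta\phi_i),\qquad B(v,v,\phi_i)=-B(v,\phi_i,v),\qquad(\omega\times v,\phi_i)$$
are each bounded by $K\|v\|$, because $\|v\|$ and $|\omega|$ are bounded. By (6), therefore,

$$|\dot r-g|\le K\|v\|,\qquad|r|\le K\|v\|.\tag{12}$$

Using $|\dot g|\le KD$ and $|g|^2=D^2-\|v\|^2$, we get

$$\frac d{dt}(r\cdot g)\ge|g|^2-K\|v\|D\ge\tfrac12D^2-K\|v\|^2.\tag{13}$$

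Now $|r\cdot g|\le KD^2$ is bounded. By (2) and Poincaré's inequality,
$$\int_s^\infty\|v\|^2\le K(\mathcal E(s)-\mathcal E_\infty).$$
So (13) shows that $D\in L^2(0,\infty)$, and (11) gives $D(t)\to0$. Integrating (13) over $(s,\infty)$ yields the estimate. ∎

The permanent rotations with $|M|=m$ have energies in the finite set
$$\Sigma=\{m^2/(2\lambda_i):i=1,2,3\}.$$

**Lemma 2.** *At all times, $\operatorname{dist}(\mathcal E,\Sigma)\le KD^2$.*

*Proof.* If $m=0$, this is immediate from (5). Otherwise put $\mu_i=1/\lambda_i$ and $q=M\cdot JM/m^2$, and let $\mu$ be one of the $\mu_i$ nearest to $q$. Then $|\mu_i-\mu|\le2|\mu_i-q|$. The nonzero differences among the $\mu_i$ are bounded away from zero, so
$$|\mu_i-\mu|\le K|\mu_i-\mu|^2\le4K(\mu_i-q)^2 .$$
The vector $JM-qM$ is orthogonal to $M$, so $|g|=m\,|JM-qM|$. With $M_i=M\cdot e_i$ it follows that
$$|M\cdot JM-\mu m^2|\le\sum_i|\mu_i-\mu|M_i^2\le K\sum_i(\mu_i-q)^2M_i^2=K\,\frac{|g|^2}{m^2}.$$
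Now apply (5). ∎

The two lemmas show that $\mathcal E_\infty\in\Sigma$. Since $\Sigma$ is finite, there is a good time $T$ such that

$$\mathcal E(s)-\mathcal E_\infty=\operatorname{dist}(\mathcal E(s),\Sigma)\qquad\text{for all good }s\ge T.\tag{14}$$

**Proposition 3.** *There is a permanent rotation $(0,\bar\omega)$ with $|I\bar\omega|=m$ such that, for every good $T$ satisfying (14),*

$$D(t)+|\omega(t)-\bar\omega|\le KD(T)e^{-\kappa(t-T)}\qquad(t\ge T).\tag{15}$$

*If $m>0$, then $I\bar\omega=\bar\lambda\bar\omega$, where $\mathcal E_\infty=m^2/(2\bar\lambda)$.*

*Proof.* Put $\Phi(s)=\int_s^\infty D^2$. By the two lemmas and (14), $\Phi(s)\le K_0D(s)^2$ for all good $s\ge T$. Since $\Phi'=-D^2$ almost everywhere,
$$\Phi(s)\le\Phi(T)e^{-(s-T)/K_0}\le K_0D(T)^2e^{-(s-T)/K_0}.$$
The bound on $D(t)$ follows from (11) when $t\ge T+1$, and from (10) when $T\le t\le T+1$.

By (6), $M(t)$ converges to some $\bar M$, and $|M(t)-\bar M|$ obeys the same bound. Put $\bar\omega=J\bar M$. Then (5) gives (15), and $g\to0$ gives $I\bar\omega\times\bar\omega=0$. Finally, $2\mathcal E_\infty=\bar M\cdot J\bar M$, which equals $m^2/\bar\lambda$ when $m>0$. ∎

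The devices used here have well-known ancestors. Cross terms like $r\cdot g$ are standard for damped gradient systems [4] and in hypocoercivity [15]. Lemma 2 is a Łojasiewicz inequality with exponent $\frac12$, in the form of the Kato–Temple bound for a Rayleigh quotient [5]. The integral inequality for $\Phi$ is familiar from stabilization theory [6].

## 4. Smoothing

It remains to pass to stronger norms. That small weak solutions are regular is a principle going back to Leray [8]. We prove the version we need by estimating a truncated enstrophy of the weak solution itself.

**Lemma 4.** *Fix $\beta\in[\frac34,1)$. There is $\delta_0>0$, with the same dependence as $K$, for which the following holds. Suppose that $D\le\delta\le\delta_0$ on $[T,T+2]$, for some $T\ge0$.*

*(i) The solution is strong on $(T+1,T+2)$, and there*
$$\|v\|_{H^2}+\|v_t\|_2+|\dot\omega|\le K\delta .$$

*(ii) If $T=0$ and $\|A^\beta v(0)\|_2\le\delta$, then the solution is strong on $(0,2)$, $v\in C([0,2];\operatorname{dom}A^\beta)$, and $\|A^\beta v\|_2\le K\delta$ on $[0,2]$.*

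*Proof.* Let $S$ be the positive self-adjoint operator in $(H,\langle\cdot,\cdot\rangle)$ defined by
$$\langle Su,\phi\rangle=\nu(\nabla u,\nabla\phi)\qquad(\phi\in V).$$
Then $\|S^{1/2}u\|=\|u\|_V$. As the two norms on $H$ are equivalent, $S$ has the same domain as $A$, and $\|Su\|\simeq\|Au\|_2$. By interpolation, $\|S^\alpha u\|\simeq\|A^\alpha u\|_2$ for $0\le\alpha\le1$.

The gradient maps $\operatorname{dom}S^{1/2}$ to $L^2$ and, by (F1), $\operatorname{dom}S$ to $L^6$. It therefore maps $\operatorname{dom}S^{3/4}$ to $L^3$. Since $V\subset L^6$,

$$|B(u,w,\phi)|\le K\|u\|_V\|S^{3/4}w\|\,\|\phi\|.\tag{16}$$

Finally, $V$ embeds compactly in $H$, so $S$ has an orthonormal eigenbasis $\psi_k$ with eigenvalues $0<\sigma_k\to\infty$. Write $v_k=\langle v,\psi_k\rangle$.

**Step 1: the $V$ norm.** Apply (9) from a good time in $(T,T+\frac14)$. This gives $\int_{T+1/4}^{T+2}\|v\|_V^2\le K\delta^2$. Hence there is a good $s\in[T,T+\frac12]$ with $\|v(s)\|_V\le K\delta$. In case (ii), take $s=0$.

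For $N>0$, split $v=u+w$, where $u=\sum_{\sigma_k\le N}v_k\psi_k$. Put
$$h=Su+Nw,\qquad Y=\sum_k\min(\sigma_k,N)\,v_k^2,\qquad Z=\sum_k\sigma_k\min(\sigma_k,N)\,v_k^2 .$$
By (8), each mode satisfies the exact identity
$$v_k(t)^2+2\int_s^t\sigma_kv_k^2=v_k(s)^2+2\int_s^t\big[\langle f,v_k\psi_k\rangle-B(v,v,v_k\psi_k)\big].$$
Multiply (9) by $N$. For each of the finitely many $k$ with $\sigma_k\le N$, subtract $N-\sigma_k$ times this identity. Since $\sum_{\sigma_k\le N}(N-\sigma_k)v_k\psi_k=Nv-h$ and $B(v,v,v)=0$, the result is

$$Y(t)+2\int_s^tZ\le Y(s)+2\int_s^t\big[\langle f,h\rangle-B(v,v,h)\big].\tag{17}$$

Comparing coefficients in the basis $\psi_k$ gives
$$\|u\|_V^2\le Y,\qquad\|Su\|_V^2\le N^2Y,\qquad\|Su\|^2\le\|h\|^2\le Z,$$
$$\|w\|_V^2\le Z/N,\qquad\|h\|_V^2\le NZ.$$
Since $B(w,w,w)=0$,
$$B(v,v,h)=B(u,u,h)+B(u,w,h)+B(w,u,h)+B(w,w,Su).$$
Estimate the first term by (16) and the other three by (7). In each term the powers of $N$ cancel, and we find
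$$|B(v,v,h)|\le KY^{1/2}Z,$$
with $K$ independent of $N$. Also $2\langle f,h\rangle\le K\delta^2+\frac12Z$ and $Y(s)\le K\delta^2$. So (17) gives, for $s\le t\le T+2$,
$$Y(t)+\int_s^tZ\le\Psi(t):=K_1\delta^2+\int_s^t\big(K_2Y^{1/2}-\tfrac12\big)_+Z .$$

For fixed $N$, the function $Y$ is bounded and $Z$ is integrable, so $\Psi$ is continuous. Choose $\delta_0$ so that $K_1\delta_0^2<(2K_2)^{-2}$. As long as $\Psi\le(2K_2)^{-2}$, the inequality $Y\le\Psi$ makes the last integrand vanish. Hence $\Psi$ never reaches that value, and $\Psi\equiv K_1\delta^2$. Letting $N\to\infty$, monotone convergence gives

$$\|v(t)\|_V^2+\int_s^t\|Sv\|^2\le K\delta^2\qquad(s\le t\le T+2).\tag{18}$$

By (16) and (18), equation (8) now holds in $H$ almost everywhere on $(s,T+2)$:

$$v'+Sv=F,\qquad\|F\|\le K\delta\big(1+\|S^{3/4}v\|\big),\tag{19}$$

where $\langle F,\phi\rangle=\langle f,\phi\rangle-B(v,v,\phi)$. In particular, $X=(v,M)$ is absolutely continuous with values in $H\times\mathbb R^3$, and $\int_s^{T+2}\|X'\|^2\le K\delta^2$.

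**Step 2: the $H^2$ norm.** For $\theta>0$, the difference $z=v(\cdot+\theta)-v$ satisfies, on $(s,T+2-\theta)$,
$$\tfrac12\tfrac d{dt}\|z\|^2+\|z\|_V^2=-B(z,v,z)+\langle f(\cdot+\theta)-f,z\rangle .$$
By (7) and (18), $|B(z,v,z)|\le\|z\|_V^2$ if $\delta_0$ is small. Moreover, $f$ and $\dot M$ are Lipschitz functions of $X$ on bounded sets. Hence
$$\tfrac d{dt}\|X(\cdot+\theta)-X\|^2\le K\|X(\cdot+\theta)-X\|^2 .$$
Let $s'\in(s,T+2)$ be a point of differentiability of $X$. Apply Gronwall's lemma from $s'$, divide by $\theta^2$, and let $\theta\to0$. This gives $\|X'\|\le K\|X'(s')\|$ almost everywhere on $(s',T+2)$.

By (19), $\|Sv\|\le\|v'\|+K\delta+K\delta\|Sv\|$. Absorbing the last term, we obtain

$$\|X'\|+\|Sv\|\le K\big(\|X'(s')\|+\delta\big)\qquad\text{a.e. on }(s',T+2).\tag{20}$$

The bound on $Sv$ holds at every time in $[s',T+2]$, by lower semicontinuity.

We may take $s'$ arbitrarily close to $s$. So $X$ is locally Lipschitz, and $Sv$ is locally bounded, on $(s,T+2]$. By (16) and the inequality $\|S^{3/4}z\|\le\|z\|^{1/4}\|Sz\|^{3/4}$, the function $F$ is locally Hölder continuous there. By (F2) and (5), the solution is strong on $(s,T+2)$.

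Finally, choose $s'\in(s,T+1)$ with $\|X'(s')\|\le K\delta$, as the integral bound on $X'$ allows. Then (20), (F1) and (5) give (i).

**Step 3: the initial layer.** In case (ii) we have $s=0$, and we use Duhamel's formula as in Fujita and Kato [2]. The function $y=\|S^\beta v\|$ is integrable on $(0,2)$ by (18). Since $\|S^\beta e^{-tS}\|\le t^{-\beta}$, equation (19) gives
$$y(t)\le a+(k*y)(t)\quad(0\le t\le2),\qquad a=K\delta,\quad k(t)=at^{-\beta},$$
where $*$ denotes convolution over $(0,t)$. Take $\delta_0$ so small that $\int_0^2k\le\frac12$. Then
$$(y-2a)_+\le k*(y-2a)_+ .$$
Integrating over $(0,2)$ shows that $(y-2a)_+=0$ almost everywhere. The same inequality then gives $y\le2a$ everywhere. Consequently $F$ is bounded, and Duhamel's formula gives $v\in C([0,2];\operatorname{dom}S^\beta)$. ∎

## 5. Proof of the theorem

**(a)** By Proposition 3, $D$ and $|\omega-\bar\omega|$ decay exponentially. For large $t$, apply Lemma 4(i) on $[t-\frac32,t+\frac12]$, with $\delta$ the supremum of $D$ on that interval. This shows that the solution is strong near $t$ and proves (3).

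**(b)** As $\varepsilon\to0$,
$$m\to\lambda_3|\omega_*|>0,\qquad\mathcal E(0)-\min\Sigma=\mathcal E(0)-\frac{m^2}{2\lambda_3}\to0.$$
So for small $\varepsilon_0$, one value of $R$ serves for all the solutions considered, and the gaps between distinct points of $\Sigma$ are bounded below. For good $s$ we have
$$\min\Sigma\le\mathcal E_\infty\le\mathcal E(s)\le\mathcal E(0).$$
After decreasing $\varepsilon_0$, it follows that $\mathcal E_\infty=\min\Sigma$, so that $\bar\lambda=\lambda_3$, and that (14) holds with $T=0$.

Since $g$ vanishes at $M=I\omega_*$, we have $D(0)\le K\varepsilon$. Proposition 3 gives
$$D(t)+|\omega(t)-\bar\omega|\le K\varepsilon e^{-\kappa t}\qquad(t\ge0).$$
This proves (4) for $\beta=0$. At $t=0$ it gives $|\bar\omega-\omega_*|\le K\varepsilon$.

For $\beta\ge\frac34$, use Lemma 4(ii) with $\delta=K\varepsilon$ on $[0,2]$. For $t\ge2$, use Lemma 4(i) with $T=t-\frac32$ and $\delta=K\varepsilon e^{-\kappa T}$. Together these give (4) and the stated regularity.

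**(c)** Since $\omega_*\perp e_3$, the data satisfy
$$2\mathcal E(0)=\lambda|\omega_*|^2+\lambda_3\eta^2,\qquad m^2=\lambda^2|\omega_*|^2+\lambda_3^2\eta^2 .$$
As $\lambda<\lambda_3$ and $\eta\neq0$,
$$\frac{m^2}{2\bar\lambda}=\mathcal E_\infty\le\mathcal E(0)<\frac{m^2}{2\lambda}.$$
Thus $\bar\lambda>\lambda$, and $\bar\omega\perp\omega_*$.

For the last assertion, let $0<|\eta|\le\rho<|\omega_*|$. One value of $R$ serves for all such data. The time
$$t_1=\inf\{t:\|v(t)\|_2+|\omega(t)-\omega_*|>\rho\}$$
is finite, because $|\bar\omega-\omega_*|\ge|\omega_*|$. We have $D\le K\rho$ at time $0$ and on $[0,t_1)$. By (10), the same holds on $[0,t_1+2]$ with a larger $K$.

Fix $\rho$ so that $K\rho\le\delta_0$. Since $v(0)=0$, both parts of Lemma 4 apply, and the solution is strong on $(0,t_1+2)$. It therefore leaves the $\rho$-neighbourhood of $(0,\omega_*)$ while still strong. ∎

**Corollary (which axis is attained).** *If a nonsteady weak solution satisfies $2\lambda\mathcal E(0)\le m^2$ for some $\lambda>0$, then $\bar\omega\ne0$ and $\bar\lambda>\lambda$.*

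*Proof.* If $\mathcal E_\infty=\mathcal E(0)$, then $v\equiv0$ by (2). By (12) and (6), $g\equiv0$ and $\dot M\equiv0$, so the solution is steady. Hence $0\le\mathcal E_\infty<\mathcal E(0)\le m^2/(2\lambda)$. In particular $m>0$, and Proposition 3 gives $\bar\lambda>\lambda$. ∎

With $\Omega=JM(0)$, the hypothesis reads
$$\|v(0)\|^2\le\sum_i\frac{\lambda_i(\lambda_i-\lambda)}{\lambda}\,(\Omega\cdot e_i)^2 .$$
Take for $\lambda$ the largest eigenvalue below $\lambda_3$. This gives the attainability criterion of [1] and [3, Theorem 5.1], with the initial angular velocity there read as $\Omega$. Steady solutions must be excluded, since a permanent rotation with eigenvalue $\lambda$ satisfies the condition with equality.
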